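# Least energy solutions of the critical pure Neumann Lane–Emden system beyond the compactness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pure Neumann Lane–Emden system on the critical hyperbola in an arbitrary smooth bounded domain of $\mathbb R^N$, $N\ge3$. A nontrivial solution exists whenever $\min\{p,q\}\ge 3/(N-2)$. Apart from one explicit borderline case, a least energy solution exists as well. This includes $-\Delta u=u^5$ in dimension three. We extend the convergence theorem of Saldaña, Schiera and Tavares to all critical pairs with $\max\{p,q\}<N$. We also show that its conclusion fails in every domain when $\max\{p,q\}$ is large, and in the three-dimensional ball when $p=q=5$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain, and write $t^{[s]}=|t|^{s-1}t$. We consider
$$-\Delta u=v^{[q]},\quad -\Delta v=u^{[p]}\quad\text{in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega. \tag{1.1}$$
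The energy of a pair is $\int_\Omega e(u,v)$, where
$$e(u,v)=\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}.$$
Let $c_{p,q}$ be the infimum of the energy over nontrivial solutions in $W^{2,(q+1)/q}\times W^{2,(p+1)/p}$, with $\inf\emptyset=\infty$. A solution achieving $c_{p,q}$ is a *least energy solution*. For $p=q$ every solution has $u=v$ [ST1], so (1.1) reduces to the scalar equation.

The pair $(p,q)$ is *critical* if $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$, and *subcritical* if the left side is larger. By symmetry we take $p\ge q$ for a fixed critical pair, so that $\frac2{N-2}<q\le\frac{N+2}{N-2}$.

### Known results

Least energy solutions exist for subcritical pairs with $pq\ne1$ [ST1], and for the critical scalar equation when $N\ge4$ [CK]. Pistoia, Schiera and Tavares [PST] proved existence for critical pairs with
$$N=4,\ q>\tfrac73;\qquad N=5,\ q>\tfrac{17}{13};\qquad N\ge6,\ q>\tfrac{N+2}{2(N-2)}. \tag{1.2}$$
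They also treat a domain-dependent neighbourhood of $q=1$ for $N=5,6$. They ask whether the restrictions can be removed, and note that their arguments do not apply when $N=3$.

The main theorem of Saldaña, Schiera and Tavares [SST, Theorem 1.1] includes continuity of $c_{p,q}$ and convergence of least energy solutions at the critical pairs (1.2). It extends the scalar results of [ST2]. I know of no later enlargement of these ranges for general domains. The recent papers [WZ] and [Wu] concern, respectively, radial solutions and the equation with a positive mass term, both in balls.

### New results

Let $1/S$ be the norm of $(-\Delta)^{-1}:L^{(q+1)/q}(\mathbb R^N)\to L^{p+1}(\mathbb R^N)$. The energy of one bubble concentrating at the boundary is
$$c_*=\tfrac1N S^{N/2}.$$
Let $H$ be the mean curvature of $\partial\Omega$, normalized so that $H=1$ for the unit ball. We call $(p,\Omega)$ *exceptional* if
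$$p=N\quad\text{and}\quad |\Omega|^{1/N}\max H=h_N,$$
where $h_N$ is the dimensional constant in (3.8). This never happens for $N=3$.

**Theorem 1 (existence).** There is $q_0=q_0(\Omega)<\frac3{N-2}$ with the following property. For every critical pair with $p\ge q>q_0$, system (1.1) has a nontrivial classical solution, and $c_{p,q}<2c_*$. If $(p,\Omega)$ is not exceptional, then $c_{p,q}$ is achieved.

In particular, the Neumann problem for $-\Delta u=u^5$ has a least energy solution in every smooth bounded domain of $\mathbb R^3$.

**Theorem 2 (convergence).** Let $(p,q)$ be critical, with $p\ge q$.

1. If $p<N$, or if $p=N$ and $|\Omega|^{1/N}\max H>h_N$, then $c_{p,q}<c_*$.
2. Suppose $c_{p,q}<c_*$, and let $(p_n,q_n)\to(p,q)$ be subcritical or critical pairs. Then $c_{p,q}$ is achieved, so is $c_{p_n,q_n}$ for large $n$, and $c_{p_n,q_n}\to c_{p,q}$. Along a subsequence, least energy solutions $(u_n,v_n)$ converge to a least energy solution in $C^{2,\zeta}(\overline\Omega)\times C^{2,\zeta'}(\overline\Omega)$, for all $\zeta<\min\{q,1\}$ and $\zeta'<1$.
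3. For any subcritical pairs $(p_n,q_n)\to(p,q)$,
$$c_{p_n,q_n}\to\min\{c_{p,q},c_*\}.$$
If $c_{p,q}>c_*$, the corresponding least energy solutions satisfy $\|u_n\|_\infty,\|v_n\|_\infty\to\infty$.

**Theorem 3 (failure of convergence).** We have $c_{p,q}>c_*$ in each of the following cases:

1. $\Omega$ is arbitrary, $(p,q)$ is critical, and $p$ is sufficiently large, depending on $\Omega$;
2. $\Omega$ is a ball in $\mathbb R^3$ and $p=q=5$.

Thus [SST, Theorem 1.1] holds with (1.2) replaced by $\max\{p,q\}<N$, but in no domain does it extend to the whole hyperbola. In the three-dimensional ball, least energy solutions blow up as $p=q\uparrow5$, although a critical least energy solution exists.

| $N$ | range (1.2) | existence (Theorem 1) | convergence (Theorem 2) |
|---|---|---|---|
| $3$ | empty | $q\ge3$ | can fail at $q=5$ |
| $4$ | $q>7/3$ | $q\ge3/2$ | $q>7/3$ |
| $5$ | $q>17/13$ | $q\ge1$ | $q>17/13$ |
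| $\ge6$ | $q>\frac{N+2}{2(N-2)}$ | $q\ge\frac3{N-2}$ | $q>\frac{3N+2}{N^2-2N-2}$ |

I do not settle existence for $q\le q_0$, or attainment in the exceptional case.

Theorem 3 shows that the maximization method of [PST] cannot prove Theorem 1. We use instead a min–max over paths through two boundary bubbles of opposite sign, with scales chosen so that their integrals cancel. A Pohozaev identity then rules out concentration of exact solutions when $p>N$.

The dual framework comes from [CK, ST1, PST]. The mean curvature gain goes back to [AM, Wa], and the use of the two-bubble level for nodal solutions to [CSS]. The compactness analysis follows the ideas of [St].

## 2. Preliminaries

### 2.1 Notation and the dual quotient

Fix a critical pair with $p\ge q$, and put
$$\alpha=\tfrac{p+1}p,\quad\beta=\tfrac{q+1}q,\quad a=\tfrac N{p+1},\quad b=\tfrac N{q+1},\quad\sigma=\min\{N-2,\,(N-2)q-2\}.$$
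Then
$$a+b=N-2,\qquad \tfrac1\alpha+\tfrac1\beta=1+\tfrac2N,\qquad \tfrac{(p+1)(q+1)}{pq-1}=\tfrac N2,\qquad (N-2)q-2=(q+1)a.$$
Since $pq>1$ and $p\ge\frac{N+2}{N-2}$, we have $p\sigma>N$. Also, $\sigma\ge1$ if and only if $q\ge\frac3{N-2}$.

We write $\langle y\rangle=1+|y|$ and $I_kh=|\cdot|^{k-N}*h$. The mean of $h$ over $\Omega$ is $\bar h$. Let $Kh$ be the mean-zero solution of $-\Delta w=h-\bar h$, $\partial_\nu w=0$. The operator $K:L^s(\Omega)\to W^{2,s}(\Omega)$ is bounded for $1<s<\infty$. Its kernel $G$ is symmetric and satisfies [DRW]
$$|G(x,y)|\le C|x-y|^{2-N},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-N}. \tag{2.1}$$

Solutions of (1.1) belong to $C^2(\overline\Omega)$. For $N\ge4$ this is [PST, Proposition 1.3]. For $N=3$ we have $q>2$, and a similar argument applies. Put $\phi_0=|u|1_{\{|u|>M\}}$. By (2.1), $|u|\le C_M+\mathcal L|u|$ in $\Omega$, where
$$\mathcal L\phi=C\,I_2\big((I_2\phi_0^p)^{q-1}I_2(\phi_0^{p-1}\phi)\big).$$
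Given $r\in[p+1,\infty)$, the Hölder and Hardy–Littlewood–Sobolev inequalities show that, for large $M$, the positive operator $\mathcal L$ is a contraction on both $L^{p+1}(\Omega)$ and $L^r(\Omega)$. Iteration gives $u\in L^r$, and elliptic regularity concludes.

Let $X$ be the space of pairs $(f,g)\in L^\alpha(\Omega)\times L^\beta(\Omega)$ with $\bar f=\bar g=0$. For $(f,g)\in X$ with $f,g\neq0$, set
$$Q(f,g)=\frac{\int_\Omega fKg}{\|f\|_\alpha\|g\|_\beta},\qquad D=\sup Q.$$
Put also
$$E_*=\tfrac12S^{N/2},\qquad D_*=E_*^{-2/N}=2^{2/N}/S,$$
so that $c_*=\frac2NE_*$. A nontrivial solution has *mass*
$$E=\int|u|^{p+1}=\int|v|^{q+1}=\int\nabla u\cdot\nabla v.$$
Its energy is $\frac2NE$, and $Q(u^{[p]},v^{[q]})=E^{-2/N}$. Hence
$$c_{p,q}\ge\tfrac2ND^{-N/2}>0. \tag{2.2}$$

### 2.2 Entire solutions

We use the following known facts ([Li], [Ha, Theorem 1.1], [HV]). The positive solutions of the system on $\mathbb R^N$ in $L^{p+1}\times L^{q+1}$ are exactly the *bubbles*
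$$U_{\varepsilon,\xi}=\varepsilon^{-a}U\big(\tfrac{\cdot-\xi}\varepsilon\big),\qquad V_{\varepsilon,\xi}=\varepsilon^{-b}V\big(\tfrac{\cdot-\xi}\varepsilon\big).$$
Here $(U,V)$ is a fixed radially decreasing solution with $\int U^{p+1}=\int V^{q+1}=2E_*$. Moreover $V\asymp\langle r\rangle^{2-N}$ and $U\asymp\langle r\rangle^{-\sigma}$, except that $U\asymp\langle r\rangle^{2-N}\log(2+r)$ when $q=\frac N{N-2}$.

Integrating the radial equations gives $-rU'\asymp U$ and $-rV'\asymp V$ for $r\ge1$. Consequently
$$U^{p+1}+V^{q+1}+U'V'\lesssim U\langle r\rangle^{-N}. \tag{2.3}$$

**Lemma 2.1.** Let $(u,v)\in L^{p+1}(\mathbb R^N)\times L^{q+1}(\mathbb R^N)$ be a nontrivial distributional solution on $\mathbb R^N$. Then either $\pm(u,v)$ is a bubble, or $\int|u|^{p+1}\ge4E_*$.

*Proof.* By Liouville's theorem, $u=(-\Delta)^{-1}v^{[q]}$ and $v=(-\Delta)^{-1}u^{[p]}$. In particular $\int|u|^{p+1}=\int|v|^{q+1}$. If $u$ has one sign, then $\pm(u,v)$ is a bubble.

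Otherwise let $A_\pm=\int(u^\pm)^{p+1}>0$ and $B_\pm=\int(v^\pm)^{q+1}$. Since $u^\pm\le(-\Delta)^{-1}(v^\pm)^q$, and similarly for $v^\pm$,
$$\max\{A_\pm,B_\pm\}\le S^{-1}A_\pm^{1/\alpha}B_\pm^{1/\beta}.$$
With $\theta=\frac N{(N+2)\alpha}$, this gives
$$\theta A_\pm+(1-\theta)B_\pm\ge A_\pm^\theta B_\pm^{1-\theta}\ge S^{N/2}.$$
Add the two inequalities. ∎

### 2.3 Rearrangement

Let $P(s)$ be the least relative perimeter in $\Omega$ of a subset of volume $s$. Let $s(r)$ be the volume of a half-ball of radius $r$. Define $R$ by $s(R)=|\Omega|/2$, and put
$$\lambda(r)=\big(s'(r)/P(s(r))\big)^2.$$
By [Fa], $P(s(r))=s'(r)(1+O(r))$ as $r\to0$. Together with the relative isoperimetric inequality, this gives
$$\lambda(r)\le1+Cr\qquad(0<r\le R). \tag{2.4}$$

Let $f$ be bounded with $\bar f=0$, and let $v$ be $Kf$ minus a median of $Kf$. Write $F_\pm(r)=\int_0^{s(r)}(f^\pm)^*$, where $*$ denotes decreasing rearrangement. The symmetrization estimate for the Neumann problem (cf. [MS]) reads
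$$(v^\pm)^*(s(r))\le\int_r^R\frac{F_\pm(\rho)\lambda(\rho)}{s'(\rho)}\,d\rho\qquad(0<r\le R). \tag{2.5}$$
It follows by integrating $P(\mu(t))^2\le-\mu'(t)\int_{\{\pm v>t\}}f^\pm$, where $\mu(t)=|\{\pm v>t\}|\le|\Omega|/2$.

The function $\Phi_\pm(r)=\int_r^\infty F_\pm/s'$ is the Newtonian potential of $x\mapsto(f^\pm)^*(s(|x|))$. The definition of $S$ and duality therefore give
$$\Big(\int_0^\infty\Phi_\pm^{q+1}s'\,dr\Big)^{1/(q+1)}\le D_*\|f^\pm\|_\alpha. \tag{2.6}$$

By (2.4), for every $\eta>0$ the right side of (2.5) is at most $(1+\eta)\Phi_\pm+C_\eta\|f\|_1$. Using $q+1>\alpha$ and density, we obtain a dual form of the Cherrier-type inequality of [PST]:
$$\int_\Omega fKg\le\big((D_*+\eta)\|f\|_\alpha+C_\eta\|f\|_1\big)\|g\|_\beta\qquad\text{for }(f,g)\in X,\ \eta>0. \tag{2.7}$$

## 3. Test functions

In this section $\varepsilon\to0$, and estimates are uniform in $\xi\in\partial\Omega$. Put
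$$\delta=U(1/\varepsilon),\qquad J_\theta=\int_0^1U(r/\varepsilon)\,r^\theta\,dr\quad(\theta\ge0),\qquad\omega=\varepsilon\int_0^{1/\varepsilon}r^NU'V'\,dr.$$
The decay rates of $U$ and $V$ give
$$\delta\lesssim J_\theta\le J_0\asymp\omega,\qquad J_{N-1}\asymp\delta,\qquad J_\theta=o(\varepsilon^s)\quad\text{if }s<\min\{\sigma,1+\theta\}. \tag{3.1}$$
If $\sigma>1$, then $\omega=(\omega_0+o(1))\varepsilon$, where $\omega_0=\int_0^\infty r^NU'V'\,dr$. If $\sigma=1$, then $J_{1/2}\asymp\delta$ and $\omega\asymp\delta|\log\varepsilon|$. Hence
$$\sigma\ge1\quad\Longrightarrow\quad\omega\gtrsim\varepsilon\ \text{ and }\ \delta+J_{1/2}=o(\omega). \tag{3.2}$$

We also have
$$\int_\Omega\big(U_{\varepsilon,\xi}^p+V_{\varepsilon,\xi}\big)\lesssim\varepsilon^a,\qquad\int_\Omega\big(V_{\varepsilon,\xi}^q+U_{\varepsilon,\xi}\big)\lesssim\varepsilon^{-a}\delta\to0. \tag{3.3}$$
According as $q$ is less than, equal to, or greater than $\frac N{N-2}$, the quantity $(\varepsilon^{-a}\delta)^\beta$ has order $\delta$, $\varepsilon^{N-2}|\log\varepsilon|^{2-2/N}$, or $\varepsilon^{N/q}$. Since $q\le3$ when $N\ge4$, it follows that
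$$\Big(\int_\Omega V_{\varepsilon,\xi}^q\Big)^\beta=o(\omega)\quad\text{if }\sigma\ge1,\text{ unless }N=3<q. \tag{3.4}$$

Writing $\partial\Omega$ as a graph near $\xi$ gives, for $r\le1$,
$$\mathcal H^{N-1}(\Omega\cap\partial B_r(\xi))=\tfrac12|\mathbb S^{N-1}|r^{N-1}-\tfrac12|\mathbb S^{N-2}|H(\xi)r^N+O(r^{N+1}). \tag{3.5}$$
Let $m=\frac12\int_{\mathbb R^N}U^p$. For $0\le\theta\le1$, the left side of (3.5) differs from its leading term by $O(r^{N-1+\theta})$, for all $r>0$. If also $\theta<p\sigma-N$, we get $\int_\Omega U^p_{\varepsilon,\xi}=m\varepsilon^a+O(\varepsilon^{a+\theta})$. When $\sigma\ge1$ we can choose $\theta>\frac{p-N}{p+1}$. The same argument applies to $V^q$ when $N=3<q$, with $m'=\frac12\int V^q$. Thus
$$\begin{aligned}\int_\Omega U_{\varepsilon,\xi}^p&=m\varepsilon^a+o(\varepsilon^{1/\alpha})&&\text{if }\sigma\ge1,\\ \int_\Omega V_{\varepsilon,\xi}^q&=m'\varepsilon^b+o(\varepsilon^{1/\beta})&&\text{if }N=3<q.\end{aligned} \tag{3.6}$$

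### 3.1 One bubble

Set $\ell=\frac{2|\mathbb S^{N-2}|}{N+1}$.

**Lemma 3.1.** Let $f=U_{\varepsilon,\xi}^p$ and $g=V_{\varepsilon,\xi}^q$. Put $A=\int_\Omega f^\alpha$, $B=\int_\Omega g^\beta$ and $T=\int_\Omega fKg$. Then $A,B,T=E_*+O(\omega)$, and
$$(T-E_*)-\frac{A-E_*}\alpha-\frac{B-E_*}\beta=\ell H(\xi)\omega+O(J_{1/2}).$$

*Proof.* Write $u=U_{\varepsilon,\xi}$, $v=V_{\varepsilon,\xi}$ and $r=|x-\xi|$. By (2.3), each $h\in\{u^{p+1},v^{q+1},\nabla u\cdot\nabla v\}$ is radial and satisfies $|h|\lesssim U(r/\varepsilon)r^{-N}$. Hence (3.5) gives
$$\int_\Omega h=E_*-\tfrac12|\mathbb S^{N-2}|H(\xi)\int_0^1h\,r^Ndr+O(J_1)=E_*+O(\omega).$$
The radial equations imply
$$\frac d{dr}\Big[r^{N+1}\Big(U'V'+\frac{U^{p+1}}{p+1}+\frac{V^{q+1}}{q+1}\Big)\Big]=4r^NU'V'-(N+1)r^Ne(U,V). \tag{3.7}$$
Thus $\int_0^1e(u,v)r^Ndr=\frac4{N+1}\omega+O(\delta)$, and
$$\int_\Omega e(u,v)=\tfrac2NE_*-\ell H(\xi)\omega+O(J_1).$$

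It remains to prove that
$$T=A+B-\int_\Omega\nabla u\cdot\nabla v+O(J_{1/2}).$$
Let $[\cdot,\cdot]$ be the bilinear form on measures with kernel $G$. Let $\mu=\partial_\nu u\,dS$ and $\mu'=\partial_\nu v\,dS$ on $\partial\Omega$. By Green's formula, the $G$-potentials of $g+\mu$ and $f+\mu'$ are $u-\bar u$ and $v-\bar v$. Therefore
$$\begin{aligned}T&=[f,g+\mu]+[f+\mu',g]-[f+\mu',g+\mu]+[\mu',\mu]\\&=\int_\Omega f(u-\bar u)+\int_\Omega g(v-\bar v)-\int_\Omega\nabla u\cdot\nabla v+[\mu',\mu].\end{aligned}$$
The terms containing means are $O(\delta)$ by (3.3).

On $\partial\Omega$ we have $|(x-\xi)\cdot\nu|\lesssim r^2$. Hence $|\partial_\nu u|\lesssim u$ and $|\partial_\nu v|\lesssim v\lesssim\varepsilon^ar^{2-N}$. Moreover
$$\int_{\partial\Omega}|x-y|^{2-N}|y-\xi|^{2-N}dS_y\lesssim r^{5/2-N},$$
because this integral is $O(r^{3-N})$ for $N\ge4$ and $O(1+|\log r|)$ for $N=3$. By (2.1), $|[\mu',\mu]|\lesssim J_{1/2}$. ∎

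Using the constants $m$ and $\omega_0$ of the critical pair with $p=N\ge4$, define
$$h_N=\frac{N\,m^{1+1/N}}{(N+1)\,\ell\,\omega_0}. \tag{3.8}$$

**Corollary 3.2.** With $f,g$ as above, $Q(f-\bar f,g-\bar g)\to D_*$ uniformly in $\xi$. Hence $D\ge D_*$. Under the hypotheses of Theorem 2(1), $D>D_*$.

*Proof.* The first claim follows from Lemma 3.1 and (3.3).

If $p\le N$, then $N\ge4$ and $\sigma>1$. Since $f,g\ge0$, we have $\|f-\bar f\|_\alpha^\alpha\le A+|\Omega|\bar f^\alpha$, and likewise for $g$. Lemma 3.1, (3.4) and (3.6) give
$$E_*\log\frac{Q(f-\bar f,g-\bar g)}{D_*}\ge\ell\omega_0H(\xi)\,\varepsilon-\frac{m^\alpha}{\alpha|\Omega|^{1/p}}\,\varepsilon^{N/p}+o(\varepsilon).$$
Choose $\xi$ with $H(\xi)=\max H$, which is positive. ∎

### 3.2 Two bubbles

Call a continuous path $\gamma:[0,1]\to X$ *admissible* if neither component ever vanishes and $\gamma(1)=-\gamma(0)$. Define
$$d=\sup_{\gamma\text{ admissible}}\ \min_{\gamma}Q\ \le D.$$

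**Proposition 3.3.** There is $q_0(\Omega)<\frac3{N-2}$ such that $d>1/S$ whenever $q>q_0$.

*Proof.* Suppose first that $q\ge\frac3{N-2}$, so that (3.2) holds. Fix distinct points $\xi_1,\xi_2$ in the same component of $\partial\Omega$, with $H(\xi_i)>0$. For $\tau\in[0,1]$ put
$$\tau_1=1-\tau,\qquad\tau_2=\tau,\qquad t=|\tau-\tfrac12|,\qquad\varepsilon_i=\varepsilon\max\{\tau_i,\tfrac14\}^{-p/N}.$$
Let $U_i=U_{\varepsilon_i,\xi_i}$ and $V_i=V_{\varepsilon_i,\xi_i}$, and let $A_i,B_i,T_i$ be the corresponding integrals from Lemma 3.1. Set
$$f=\tau_1^{1/\alpha}U_1^p-\tau_2^{1/\alpha}U_2^p,\qquad g=\tau_1^{1/\beta}V_1^q-\tau_2^{1/\beta}V_2^q.$$
Since $\varepsilon_i\asymp\varepsilon$, the following estimates are uniform in $\tau$.

*Interaction.* For $i\ne j$, (2.1) gives $|\int U_i^pKV_j^q|\lesssim\int_\Omega U_i^pU_j$. Away from $\xi_j$ we have $U_j\lesssim\varepsilon^{-a}\delta$, and away from $\xi_i$ we have $U_i^p\lesssim\varepsilon^a$. By (3.3) the integral is $O(\delta)$. Thus
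$$\int fKg=\sum_i\tau_i^{1+2/N}T_i+O(\delta).$$

*Norms.* The two terms of $f$ have opposite signs, so $\int|f|^\alpha\le\sum\tau_iA_i$. Also
$$|f-\bar f|^\alpha\le|f|^\alpha+C|f|^{1/p}|\bar f|+C|\bar f|^\alpha.$$
The same holds for $g$. By (3.3),
$$\|f-\bar f\|_\alpha^\alpha\le\sum_i\tau_iA_i+C\delta+C|\bar f|^\alpha,\qquad\|g-\bar g\|_\beta^\beta\le\sum_i\tau_iB_i+C\delta+C|\bar g|^\beta.$$

*The quotient.* Let $\Theta=\sum\tau_i^{1+2/N}$. Then $\Theta\ge2^{-2/N}(1+ct^2)$, and both $\tau_i$ and $\tau_i^{1+2/N}/\Theta$ equal $\frac12+O(t)$. Expanding the logarithm and using Lemma 3.1 gives
$$\log Q(f-\bar f,g-\bar g)\ge\log(\Theta D_*)+\frac\ell{2E_*}\sum_iH(\xi_i)\omega(\varepsilon_i)-Ct\omega-o(\omega)-C|\bar f|^\alpha-C|\bar g|^\beta.$$
Here $2^{-2/N}D_*=1/S$, and Young's inequality absorbs $Ct\omega$. So for some $c>0$ and all small $\varepsilon$,
$$\log\big(S\,Q(f-\bar f,g-\bar g)\big)\ge c(t^2+\omega)-C|\bar f|^\alpha-C|\bar g|^\beta. \tag{3.9}$$

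*The means.* If $t\ge\frac14$, the right side of (3.9) is positive, because $\bar f,\bar g\to0$.

If $t\le\frac14$, the choice of scales gives $\tau_i^{1/\alpha}\varepsilon_i^a=\varepsilon^a$ for $i=1,2$. The leading terms in (3.6) cancel, so $|\bar f|^\alpha=o(\varepsilon)$. By (3.4), $|\bar g|^\beta=o(\omega)$ unless $N=3<q\le5$. In that case (3.6) and Young's inequality give, for every $\eta>0$,
$$|\bar g|^\beta\le Ct^\beta\varepsilon^{3/q}+o(\varepsilon)\le\eta t^2+C_\eta\varepsilon^{6/(q-1)}+o(\varepsilon)=\eta t^2+o(\varepsilon).$$
Hence the right side of (3.9) is positive for every $\tau$ once $\varepsilon$ is small.

*Closing the path.* We have joined the positive bubble at $\xi_1$ to the negative bubble at $\xi_2$, both of scale $\varepsilon$ and with their means subtracted. Now move the negative bubble from $\xi_2$ to $\xi_1$ along $\partial\Omega$. By Corollary 3.2, $Q=D_*+o(1)>1/S$ on this second piece. The resulting path is admissible, and $Q>1/S$ along it.

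Finally, fix this path for $q=\frac3{N-2}$. It is continuous into $L^\infty\times L^\infty$, so the minimum of $Q$ along it is continuous in the exponents. By the Riesz–Thorin theorem, $\log(1/S)$ is convex in $1/\beta$, so $S$ is continuous along the hyperbola. The strict inequality therefore persists for nearby $q$. ∎

## 4. Compactness below two bubbles

For $(f_n,g_n)\in X$, write $u_n=f_n^{[1/p]}$ and $v_n=g_n^{[1/q]}$. A bounded sequence in $X$ is an *approximate solution of mass $E$* if $\|f_n\|_\alpha^\alpha\to E$ and, for some constants $k_n,k_n'$,
$$u_n-Kg_n-k_n\to0\ \text{ in }L^{p+1},\qquad v_n-Kf_n-k_n'\to0\ \text{ in }L^{q+1}.$$
Testing with $f_n$ and $g_n$ shows that $\int f_nKg_n\to E$ and $\|g_n\|_\beta^\beta\to E$.

**Lemma 4.1.** Given an approximate solution of mass $E\in(0,2E_*)$, at least one of the following holds.

(a) System (1.1) has a nontrivial solution of mass at most $E$.

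(b) $E=E_*$. Moreover, up to a subsequence and a common change of sign, there are $\varepsilon_n\to0$ and $\xi_n\in\partial\Omega$ with
$$\|u_n-U_{\varepsilon_n,\xi_n}\|_{p+1}+\|v_n-V_{\varepsilon_n,\xi_n}\|_{q+1}\to0.$$

*Proof.* We pass to subsequences freely. The constants $k_n,k'_n$ are bounded, and $Kg_n,Kf_n$ converge a.e. by Rellich's theorem. Thus $(u_n,v_n)\to(u,v)$ a.e., and $(f_n,g_n)\rightharpoonup(u^{[p]},v^{[q]})$. The limit solves (1.1). If it is nontrivial, Fatou's lemma gives (a). Assume it is trivial. Then $k_n,k_n'\to0$ and $f_n,g_n\to0$ in $L^1$.

*Finding a scale.* Let $M$ be the maximal operator, and put $\mathcal M_n=\sup_{x,r}r^{-a}\int_{B_r(x)\cap\Omega}|f_n|$. Splitting into dyadic annuli, as in Hedberg's inequality, gives
$$I_2|f_n|\lesssim\rho^2Mf_n+\rho^{-b}\mathcal M_n\qquad\text{for every }\rho>0.$$
Optimizing in $\rho$ and applying the maximal inequality yields
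$$\|Kf_n\|_{q+1}\lesssim\|f_n\|_\alpha^{1-2\alpha/N}\mathcal M_n^{2\alpha/N}.$$
The left side tends to $E^{1/(q+1)}>0$. So there are $x_n\in\Omega$ and $\varepsilon_n>0$ with
$$\int_{B_{\varepsilon_n}(x_n)\cap\Omega}|f_n|\ge c\,\varepsilon_n^a. \tag{4.1}$$
Since $f_n\to0$ in $L^1$, we have $\varepsilon_n\to0$.

*The profile.* The domains $(\Omega-x_n)/\varepsilon_n$ converge to a set $\Omega_\infty$, which is $\mathbb R^N$ or a half-space. Extend $Kg_n$ boundedly to $W^{2,\beta}(\mathbb R^N)$. The rescaling $w\mapsto\varepsilon_n^aw(x_n+\varepsilon_n\cdot)$ preserves $\|w\|_{p+1}$ and $\|\nabla^2w\|_\beta$. The rescaled functions therefore converge to some $\hat u$, weakly in $L^{p+1}$ and strongly in $W^{1,\beta}_{\rm loc}$. Similarly $Kf_n$, rescaled with the factor $\varepsilon_n^b$, converges to some $\hat v$.

The rescaled $u_n,v_n$ have the same limits a.e. in $\Omega_\infty$. Their powers of order $p$ and $q$ converge in $L^1_{\rm loc}$, being bounded in $L^\alpha$ and $L^\beta$. Hence $(\hat u,\hat v)$ is a weak solution of the Neumann system on $\Omega_\infty$. It is nontrivial by (4.1), and its mass is at most $E<2E_*$.

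By Lemma 2.1, $\Omega_\infty$ is a half-space, and the even reflection of $\pm(\hat u,\hat v)$ is a bubble. By symmetry its centre lies on $\partial\Omega_\infty$. After adjusting the sign, scales and centres, we may assume that $x_n=\xi_n\in\partial\Omega$ and that the profile is $(U,V)$.

*The remainder.* Put $f_n'=U_{\varepsilon_n,\xi_n}^p$ and $g_n'=V_{\varepsilon_n,\xi_n}^q$. By the Brezis–Lieb lemma, both $\|f_n-f_n'\|_\alpha^\alpha$ and $\|g_n-g_n'\|_\beta^\beta$ tend to $E'=E-E_*$.

The weak convergence above gives $\int f_n'Kg_n\to E_*$ and $\int g_n'Kf_n\to E_*$. Lemma 3.1 gives $\int f_n'Kg_n'\to E_*$. Hence
$$\int(f_n-f_n')K(g_n-g_n')\to E'.$$
The remainders tend to zero in $L^1$. Subtracting their means and applying (2.7), we get $E'\le D_*(E')^{1+2/N}$. Thus $E'=0$ or $E'\ge E_*$. Since $E<2E_*$, we have $E'=0$, which gives (b). ∎

**Proposition 4.2.** If $D>D_*$, then $c_{p,q}=\frac2ND^{-N/2}$, and this level is achieved. In all cases,
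$$\tfrac2ND^{-N/2}=\min\{c_{p,q},c_*\}. \tag{4.2}$$
If $d>1/S$, then $c_{p,q}<2c_*$.

*Proof.* Let $\Sigma=\{(f,g)\in X:\|f\|_\alpha=\|g\|_\beta=1\}$. The functional $Q$ is even and is $C^1$ near $\Sigma$. It is invariant under multiplication of either component by a positive number.

Suppose $(f_n,g_n)\in\Sigma$ is a Palais–Smale sequence for $Q$ at a level $L>0$. Then $Kg_n-Lf_n^{[1/p]}\to0$ in $L^{p+1}/\mathbb R$, and similarly for the other component. Hence $(E^{1/\alpha}f_n,E^{1/\beta}g_n)$ is an approximate solution of mass $E=L^{-N/2}$.

By Ekeland's principle, every maximizing sequence in $\Sigma$ is within $o(1)$ of a Palais–Smale sequence at level $D$. If $D>D_*$, then $E<E_*$, so alternative (a) of Lemma 4.1 holds. With (2.2) this proves the first claim. Identity (4.2) follows from this, (2.2), and $D\ge D_*$.

For the last claim we may assume $D=D_*$. There are two cases.

Suppose $1/S<d<D_*$. Normalization and odd deformations preserve admissible paths. The equivariant quantitative deformation lemma [Wi, Lemma 3.1], applied near $\Sigma$, therefore gives a Palais–Smale sequence at level $d$. Its mass lies in $(E_*,2E_*)$, so (a) holds.

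Suppose $d=D_*$. The quantity $\|f^+\|_\alpha-\|f^-\|_\alpha$ is odd, so it vanishes somewhere on each admissible path. There is thus a maximizing sequence in $\Sigma$ with $\|f_n^+\|_\alpha=\|f_n^-\|_\alpha$. A Palais–Smale sequence within $o(1)$ of it cannot satisfy (b). Again (a) holds. ∎

## 5. Exact solutions do not form a single bubble when $p>N$

**Proposition 5.1.** Let $p\ge N$. Suppose that solutions $(u_n,v_n)$ of (1.1) satisfy alternative (b), with $\xi_n\to\xi_0$. Then $p=N$ and $|\Omega|^{1/N}H(\xi_0)=h_N$.

*Proof.* We drop the index $n$. Write
$$u=w-\kappa,\qquad v=z-\kappa',\qquad w=Kv^{[q]},\qquad z=Ku^{[p]}.$$
The constants $\kappa=-\bar u$ and $\kappa'=-\bar v$ tend to zero. On $\Omega_\varepsilon=(\Omega-\xi)/\varepsilon$, define
$$W=\varepsilon^aw(\xi+\varepsilon\,\cdot),\qquad Z=\varepsilon^bz(\xi+\varepsilon\,\cdot),$$
and extend both by zero. They converge in $L^{p+1}(\mathbb R^N)$ and $L^{q+1}(\mathbb R^N)$ to the restrictions of $U$ and $V$ to a half-space.

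**Step 1: pointwise bounds.** We claim that, uniformly on $\overline{\Omega_\varepsilon}$,
$$|W|+\langle y\rangle|\nabla W|\lesssim U,\qquad|Z|+\langle y\rangle|\nabla Z|\lesssim V. \tag{5.1}$$

We have $\int(u^+)^p=\int(u^-)^p$, and one of $u^\pm$ is bounded by $|w|$. Thus $\int|u|^p\le2\int|w|^p$. The same applies to $v$, and so
$$|\kappa|^p\lesssim\int_\Omega|w|^p,\qquad|\kappa'|^q\lesssim\int_\Omega|z|^q. \tag{5.2}$$
The kernels in (2.1) are integrable and bounded below on $\Omega\times\Omega$. So (5.2) allows us to absorb the constants $\kappa,\kappa'$ in the Green representation. After rescaling,
$$|Z|\lesssim I_2|W|^p,\quad|\nabla Z|\lesssim I_1|W|^p,\quad|W|\lesssim I_2|Z|^q,\quad|\nabla W|\lesssim I_1|Z|^q. \tag{5.3}$$
In particular $|W|\lesssim\mathcal T|W|$, where $\mathcal T\phi=I_2((I_2\phi^p)^q)$.

The Stein–Weiss inequality [SW] states that
$$\||y|^\theta I_2h\|_r\le C\||y|^\theta h\|_{r_1}$$
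if $\theta\ge0$, $r<\infty$, $\theta+\frac Nr<N-2$ and $\frac1{r_1}=\frac1r+\frac2N$. If $\theta+\frac Nr<\sigma$, it applies both to $(\theta,r)$ and to $(\theta/q,qr_1)$. Since $\frac{2(q+1)}N=\frac{pq-1}{p+1}$, Hölder's inequality then gives
$$\||y|^\theta\mathcal T\phi\|_r\le C\|\phi\|_{p+1}^{pq-1}\,\||y|^\theta\phi\|_r. \tag{5.4}$$

Split $|W|=W'+W''$, where $W'=|W|1_{\{|y|\le L,\ |W|\le L\}}$. Then
$$|W|\le C\mathcal TW'+C\mathcal TW''\le C_LU+C\mathcal TW''.$$
By strong convergence, $\|W''\|_{p+1}$ is uniformly small for large $L$. Each $W$ is bounded and compactly supported, so (5.4) lets us absorb the last term. Thus
$$\|\langle y\rangle^\theta W\|_r\le C\qquad\text{whenever }\theta\ge0,\ r<\infty,\ \theta+\tfrac Nr<\sigma.$$

Since $p\sigma>N$, we can take $\theta>N/p$ and $r>Np$. Then $\int|W|^p\le C$. In $I_k|W|^p(y)$, separate the ball $B_{\langle y\rangle/2}(y)$ and apply Hölder's inequality there. For $k=1,2$ this gives
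$$I_k|W|^p(y)\lesssim\langle y\rangle^{k-N}+\langle y\rangle^{k-p\theta}\lesssim\langle y\rangle^{k-N}.$$
This proves the bounds on $Z$. Those on $W$ follow from (5.3), because $I_2V^q\lesssim U$ and $I_1V^q\lesssim U/\langle y\rangle$.

By (5.1) and elliptic estimates, $(W,Z)\to(U,V)$ locally in $C^1$ up to the boundary.

**Step 2: the size of $\kappa$.** Put $k=\varepsilon^a\kappa$. By (5.1) and (5.2), $|k|^p|\Omega_\varepsilon|\le C$. The function
$$\Xi=(W-k)^{[p]}-W^{[p]}+k^{[p]}$$
tends to zero pointwise. For every $\eta>0$ it satisfies $|\Xi|\le\eta|k|^p+C_\eta U^p$. Dominated convergence applied to $(|\Xi|-\eta|k|^p)^+$, followed by $\eta\to0$, shows that $\int_{\Omega_\varepsilon}|\Xi|\to0$.

Now $\int_{\Omega_\varepsilon}(W-k)^{[p]}=0$ and $\int W^{[p]}\to m$. Hence $k^{[p]}|\Omega_\varepsilon|\to m$. In particular $\kappa>0$, and
$$|\Omega|\,\kappa^{p+1}=\big(m^\alpha|\Omega|^{-1/p}+o(1)\big)\,\varepsilon^{N/p}. \tag{5.5}$$

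**Step 3: the Pohozaev identity.** Let $Y=x-\xi$ and $r=|Y|$. The vector field
$$(Y\cdot\nabla v)\nabla u+(Y\cdot\nabla u)\nabla v-e(u,v)Y$$
has divergence $2\nabla u\cdot\nabla v-Ne(u,v)$, whose integral over $\Omega$ vanishes. With $\chi=Y\cdot\nu$, the boundary conditions give
$$\int_{\partial\Omega}\chi\,e(u,v)=0.$$
Note that $\int_{\partial\Omega}\chi=N|\Omega|$ and $|\chi|\lesssim r^2$.

By Young's inequality, for every $\eta>0$,
$$r^2\Big||u|^{p+1}-|w|^{p+1}-\kappa^{p+1}\Big|\le Cr^2\big(|w|^p\kappa+|w|\kappa^p\big)\le\eta\kappa^{p+1}+C_\eta r^{2+2/p}|w|^{p+1}.$$
The analogous bound holds for $v,z,\kappa'$, with the same power $r^{2+2/p}$, because $1/p<q\le p$. Put
$$\Pi=\frac{\kappa^{p+1}}{p+1}+\frac{|\kappa'|^{q+1}}{q+1}.$$
By (5.1) and (2.3), each term of $e(w,z)$ is $O(U(r/\varepsilon)r^{-N})$. Therefore, for every $\eta>0$,
$$\Big|N|\Omega|\,\Pi-\int_{\partial\Omega}\chi\,e(w,z)\Big|\le\eta\Pi+C_\eta J_{2/p},\qquad\Big|\int_{\partial\Omega}\chi\,e(w,z)\Big|\lesssim J_0. \tag{5.6}$$

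If $p>N$, then $N/p<\min\{\sigma,1\}$, so $J_0=o(\varepsilon^{N/p})$ by (3.1). Then (5.6) gives $\Pi=o(\varepsilon^{N/p})$, contradicting (5.5).

Thus $p=N$, and consequently $N\ge4$ and $\sigma>1$. We have $J_{2/p}=o(\varepsilon)$. By (5.1), (5.2) and (3.4), also $|\kappa'|^{q+1}=o(\varepsilon)$.

On the rescaled boundary, $\varepsilon^{-2}\chi$ converges to $\frac12\sum_i\mathsf k_iy_i^2$, where the $\mathsf k_i$ are the principal curvatures at $\xi_0$. Since $\sigma>1$, dominated convergence and (3.7) give
$$\frac1\varepsilon\int_{\partial\Omega}\chi\,e(w,z)\to\tfrac12|\mathbb S^{N-2}|H(\xi_0)\int_0^\infty r^Ne(U,V)\,dr=\ell\omega_0H(\xi_0).$$
Comparing with (5.5) and (5.6), we get
$$\tfrac N{N+1}\,m^{1+1/N}|\Omega|^{-1/N}=\ell\omega_0H(\xi_0).$$
This is the claim. ∎

**Corollary 5.2.** If $c_{p,q}<2c_*$ and $(p,\Omega)$ is not exceptional, then $c_{p,q}$ is achieved.

*Proof.* Under the hypotheses of Theorem 2(1), use Corollary 3.2 and Proposition 4.2. Otherwise $p>N$, or $p=N$ and $|\Omega|^{1/N}\max H<h_N$. A minimizing sequence of solutions gives an approximate solution of mass $\frac N2c_{p,q}\in(0,2E_*)$. Proposition 5.1 excludes alternative (b), and alternative (a) provides a minimizer. ∎

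## 6. Proofs of Theorems 1 and 2

Theorem 1 follows from Propositions 3.3 and 4.2 and Corollary 5.2. Theorem 2(1) follows from Corollary 3.2 and Proposition 4.2.

For parts (2) and (3), let $D_n$ be the value of $D$ for $(p_n,q_n)$. Put
$$\vartheta_n=\frac{(p_n+1)(q_n+1)}{p_nq_n-1}.$$
For large $n$ we have $\vartheta_n\ge N/2$, and $\vartheta_n\to N/2$. Bounded pairs are dense in $X$, so $\liminf D_n\ge D$.

For subcritical pairs, least energy solutions exist and have mass $E_n=D_n^{-\vartheta_n}$ and energy $E_n/\vartheta_n$ ([ST1], [SST, Proposition 4.1]). In part (2), (4.2) gives $D>D_*$. By continuity of $S$ and Proposition 4.2, the same statements then hold for critical $(p_n,q_n)$ with $n$ large. In both parts, therefore,
$$\limsup c_{p_n,q_n}\le\tfrac2ND^{-N/2}=\min\{c_{p,q},c_*\}. \tag{6.1}$$
Since $u_n$ and $v_n$ change sign, (2.1) gives
$$\|u_n\|_\infty\le C\|v_n\|_\infty^{q_n},\qquad\|v_n\|_\infty\le C\|u_n\|_\infty^{p_n}. \tag{6.2}$$
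Every subsequence has a further subsequence of one of the following two types.

*Bounded subsequences.* The $W^{2,s}$ and Schauder estimates give convergence, in the spaces of Theorem 2(2), to a solution. It is nontrivial by (6.2), since $pq>1$. Its energy is $\lim c_{p_n,q_n}$, which is therefore at least $c_{p,q}$.

*Subsequences along which both norms diverge.* Put
$$a_n=\frac{2\vartheta_n}{p_n+1},\qquad b_n=\frac{2\vartheta_n}{q_n+1},\qquad \varepsilon_n^{-1}=\max_{\overline\Omega}\max\{|u_n|^{1/a_n},|v_n|^{1/b_n}\},$$
and let $x_n$ be a maximum point. The pair $(\varepsilon_n^{a_n}u_n,\varepsilon_n^{b_n}v_n)(x_n+\varepsilon_n\cdot)$ solves the same system on the rescaled domain. It is bounded by $1$ and has mass $\varepsilon_n^{2\vartheta_n-N}E_n\le E_n$.

By elliptic estimates, a subsequence converges locally in $C^1$ to a nontrivial solution on $\mathbb R^N$, or on a half-space with Neumann conditions. Fatou's lemma, reflection and Lemma 2.1 give $\liminf E_n\ge E_*$. Thus $\liminf c_{p_n,q_n}\ge c_*$.

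Together with (6.1), this proves that $c_{p_n,q_n}\to\min\{c_{p,q},c_*\}$. If $c_{p,q}<c_*$, only the first type occurs, and the limit is a least energy solution. If $c_{p,q}>c_*$, only the second type occurs. ∎

## 7. Proof of Theorem 3

In both cases $p>N$. It suffices to prove
$$Q(f,g)<D_*\qquad\text{for all bounded }(f,g)\in X\text{ with }f,g\ne0. \tag{7.1}$$
Indeed, every nontrivial solution then has energy strictly greater than $c_*$. The equality $c_{p,q}=c_*$ is impossible, because by Corollary 5.2 the level would be achieved.

We use the notation of §2.3.

### 7.1 Large $p$

As $p\to\infty$, we have $\sigma=(N-2)q-2\to0$. Assume $\sigma\le\frac14$. Constants in this subsection depend only on $\Omega$, not on the exponents.

Fix a sign, put $M=F_\pm(R)>0$, and let
$$\Phi(r)=\int_r^\infty\frac{\min\{F_\pm,M\}}{s'}\,d\rho\le\Phi_\pm(r).$$
Then $\Phi\le c_0Mr^{2-N}$ for a dimensional constant $c_0$, with equality for $r\ge R$. By (2.4) and (2.5),
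$$(v^\pm)^*(s(r))\le\Phi(r)+CMr^{5/2-N}\qquad(0<r\le R).$$
Since $(q+1)(N-2)=N+\sigma$, it follows that
$$\|v^\pm\|_{q+1}^{q+1}\le\int_0^R\Phi^{q+1}s'\,dr+CM^{q+1}\int_0^Rr^{-1/2-\sigma}dr.$$
The last integral is bounded uniformly in $\sigma$. On the other hand,
$$\int_R^\infty\Phi^{q+1}s'\,dr\ge cM^{q+1}\int_R^\infty r^{-1-\sigma}dr\ge\frac{c'}{\sigma}M^{q+1}.$$
By (2.6),
$$\|v^\pm\|_{q+1}^{q+1}\le\big(D_*\|f^\pm\|_\alpha\big)^{q+1}+M^{q+1}\Big(C-\frac{c'}\sigma\Big).$$
For small $\sigma$ the last term is negative. Adding over both signs and using $q+1>\alpha$, we get $\|v\|_{q+1}<D_*\|f\|_\alpha$. Since $\int fKg=\int gv$, Hölder's inequality gives (7.1).

### 7.2 The ball in $\mathbb R^3$, with $p=q=5$

By scaling, take the unit ball. Then $s(r)=\frac{2\pi}3r^3$ and $R=1$. The sharp Sobolev constant is $S=3(\pi/2)^{4/3}$, so $D_*=\frac4{3\pi^{4/3}}$.

The form $\int fKg$ is positive semidefinite. By the Cauchy–Schwarz inequality it suffices to prove $\int fKf<D_*\|f\|_{6/5}^2$. Put $x_\pm=\|f^\pm\|_{6/5}$. We may assume $x_+=1$ and $x_-=y^{5/6}$ with $0<y\le1$. Then $\|f\|_{6/5}^2=(1+y)^{5/3}$.

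The Hardy–Littlewood inequality, (2.5) and Fubini's theorem give
$$\int fKf\le\sum_\pm\int f^\pm v^\pm\le\sum_\pm\int_0^1\frac{F_\pm^2\lambda}{2\pi r^2}\,dr=\frac1{2\pi}\sum_\pm\int_0^1L\,d(F_\pm^2), \tag{7.2}$$
where
$$L(r)=\int_r^1\frac{\lambda(\rho)}{\rho^2}\,d\rho=2\pi\int_{s(r)}^{s(1)}\frac{ds}{P(s)^2}.$$

*A bound for $L$.* Isoperimetric regions in a ball are cut off by spheres or planes orthogonal to the boundary [BS]. Parametrize those of at most half volume by $\theta\in(0,\pi/2]$, where $\sin\theta$ is the radius of the contact circle. The cutting sphere has radius $\tan\theta$. Hence
$$P=\frac{2\pi\sin^2\theta}{1+\sin\theta},\qquad\frac{dP}{ds}=2\cot\theta,\qquad\frac{2\pi\,ds}{P^2}=\Big(\frac1{\sin^2\theta}+\frac1{2\sin\theta}\Big)d\theta.$$
With $h=\tan(\theta/2)$, integration gives
$$L=\frac1{\sin\theta}-h-\frac12\log h.$$

The region is the union of two spherical caps with base radius $\sin\theta$. Their heights are $h\sin\theta$ and $h'\sin\theta$, where $h'=\tan(\frac\pi4-\frac\theta2)$. Since $h+h'\le1$,
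$$s(r)=\tfrac\pi6\sin^3\theta\,\big(3h+h^3+3h'+h'^3\big)\le\tfrac{2\pi}3\sin^3\theta.$$
Thus $r\le\sin\theta\le2h$, and
$$L(r)\le\frac1r+j(r),\qquad j(r)=\frac12\log\frac2r-\frac r2. \tag{7.3}$$

*The main term.* By (2.6) and Hölder's inequality,
$$\frac1{2\pi}\int_0^1\frac{d(F_\pm^2)}r\le\int_0^\infty\frac{F_\pm^2}{2\pi r^2}\,dr=\int_0^\infty\Phi_\pm\,dF_\pm\le D_*x_\pm^2. \tag{7.4}$$

*The error term.* Let $k=(2\pi/3)^{1/3}$. Hölder's inequality gives $F_\pm(r)^2/(kx_\pm^2)\le r$. Put $t_\pm=F_\pm(1)^2/(kx_\pm^2)\le1$. Since $j$ is decreasing,
$$\int_0^1j\,d(F_\pm^2)\le kx_\pm^2\Psi(t_\pm),\qquad\Psi(t)=\int_0^tj=\frac t2\log\frac{2\mathrm e}t-\frac{t^2}4. \tag{7.5}$$
From $t\log(\mathrm e/t)\le1$ we obtain
$$\Psi(t_-)\le\tfrac12+\tfrac14(\log2)^2<0.621.$$
Next, $F_+(1)\le\int f^+=\int f^-\le|\Omega|^{1/6}x_-$, so $t_+\le2^{1/3}y^{5/3}$. Using $\log x\le\frac5{2\mathrm e}x^{2/5}$, we obtain
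$$\Psi(t_+)\le\tfrac54(2/\mathrm e)^{3/5}y<1.04\,y.$$
Finally,
$$\frac k{2\pi D_*}=\frac38\Big(\frac{2\pi^2}3\Big)^{1/3}<0.703.$$

Combining (7.2)–(7.5), and using $x_-^2=y^{5/3}\le y$, we get
$$\frac1{D_*}\int fKf\le1+y^{5/3}+0.703\,(1.04+0.621)\,y<1+y^{5/3}+1.17\,y.$$
The function $(1+y)^{5/3}-1-y^{5/3}$ is concave and vanishes at $0$. At $y=1$ it equals $2^{5/3}-2>1.174$. It is therefore at least $1.174\,y$ on $[0,1]$. Hence $\int fKf<D_*(1+y)^{5/3}$, which proves (7.1). ∎
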